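\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ee}{{\bf e}}

\begin{document}

\title[Discriminants of parabolic singularities]{Complements of discriminants of real parabolic singularities and involutions in Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of V.A.~Vassiliev's enumeration of the connected components of the discriminant complements of the real parabolic singularities $X_9$, $J_{10}$ and $P_8$. One argument covers all the classes, and no computer is used. The components correspond to conjugacy classes of involutions in a crystallographic group. Each class gives one or two components according to a parity rule, and the classes are counted by linear algebra modulo~2.
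\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and terminology}
The {\em discriminant} of a family of real functions consists of the parameter values for which the function has a real critical point on its zero level. The components of its complement are the rigid isotopy classes of non-singular zero sets in the family. In the theory of hyperbolic equations they appear as the local domains cut out by a wavefront.

We consider the canonical versal deformations of the {\em parabolic} singularities. They consist of the polynomials $f_\lambda=f_0+\sum\lambda_i m_i$, where $f_0$ and $m_i$ are given in Table~\ref{t1}. The parameters are the numbers $\lambda_i$ and the modulus $A$ of $f_0$.

\begin{table}[h]
\caption{Parabolic singularities and their deformations}
\label{t1}
{\small
\begin{tabular}{|l|l|l|l|}
\hline
Class & $f_0$ & Modulus & Terms $m_i$\\
\hline
$X_9^\pm$ & $\pm(x^4+2Ax^2y^2+y^4)$ & $|A|<1$ & $1,x,y,x^2,xy,y^2,$\\
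$X_9^1$ & $xy(x^2+2Axy+y^2)$ & $|A|<1$ & $x^2y,xy^2$\\
$X_9^2$ & $x^4+2Ax^2y^2+y^4$ & $A<-1$ & \\
\hline
$J_{10}^1$ & $(x-Ay^2)(x^2+y^4)$ & $A\in\R$ & $1,y,y^2,y^3,y^4,x,xy,xy^2,$\\
$J_{10}^3$ & $(x-Ay^2)(x^2-y^4)$ & $|A|<1$ & $(x^2\pm3y^4)y$, sign as in $f_0$\\
\hline
$P_8^1$ & $x^3+y^3+z^3-3Axyz$ & $A<1$ & $1,x,y,z,xy,xz,yz$\\
$P_8^2$ & $x^3+y^3+z^3-3Axyz$ & $A>1$ & \\
\hline
\end{tabular}}
\end{table}

\begin{theorem}[Vassiliev \cite{V2}]
\label{main}
For the classes $X_9^\pm$, $X_9^1$, $X_9^2$, $J_{10}^1$, $J_{10}^3$, $P_8^1$, $P_8^2$, the complement of the discriminant has respectively
$$7,\quad 14,\quad 52,\quad 13,\quad 33,\quad 7,\quad 15$$
connected components.
\end{theorem}

\subsection{Structure and interpretation of results}
Theorem~\ref{main} is proved in \S\S~\ref{unif}--\ref{count}. The components are listed individually in Theorems~\ref{thX}, \ref{thJ} and \ref{thP}, and \S~\ref{virt} translates these lists into the terminology of \cite{V2}.

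The proof remains valid if $A$ is fixed or confined to a subinterval. The weighted dilations of $\lambda$ preserve the discriminant and contract any parameter value towards $\lambda=0$. Hence the same lists describe the local components near each parabolic singularity.

\subsection{On the method}
The proof in \cite{V2} starts from a computer enumeration of the possible Picard--Lefschetz data of morsifications \cite{V1}. It bounds the number of components with given data by means of the Lyashko--Looijenga covering and the results of three further papers, and then examines the cases one at a time. None of this is needed here.

A non-singular zero set can be completed to a del Pezzo surface, that is, to the plane blown up at several points of a cubic curve. The positions of these points, together with one scaling factor, are coordinates on a covering of the complex discriminant complement. In these coordinates the real points lie over affine subspaces, and the discriminant cuts these subspaces into chambers of reflection groups. Since all chambers are equivalent, it only remains to count the subspaces and to follow the sign of the scaling factor.

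\subsection{On earlier work}
The description of the complex deformations by del Pezzo surfaces and root systems is due to Looijenga \cite{L2}, Pinkham \cite{Pi} and M\'erindol \cite{Me}; see also \cite[\S~5.2]{Ra}. We derive the version that we need, in order to keep track of the real structure. The use of involutions and chambers follows Looijenga's treatment of real simple singularities \cite{L1}. Involutions in Weyl groups were applied to real del Pezzo surfaces by Wall \cite{Wa}, and to real pointed quartics by Rieken \cite{Rie}.

Finashin and Kharlamov \cite{FK} used blow-ups at points of a cubic to find the $5+10$ deformation classes of real affine cubic surfaces. The topological types of the curves in \S\S~\ref{secX}--\ref{secJ} were found by Viro \cite{Vi}. We realize them by the classical method of small perturbations. The applications of Bezout's theorem in these two sections, and the polynomials attributed there to \cite{V2}, come from \cite{V1}, \cite{V2}. What is added here is the sign rule of Proposition~\ref{split} and the resulting uniform count.

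\subsection*{A notation}
We write $\ee(s)=\exp(2\pi is)$. The identity is counted among the involutions of a Weyl group.

\section{Uniformization of the discriminant complement}
\label{unif}

\subsection{The elliptic curve}
Fix a class and a value of $A$. We omit $X_9^-$, which differs from $X_9^+$ by the sign of $f_\lambda$. Put $g_\lambda=f_\lambda$ for $P_8$, and $g_\lambda=f_\lambda(x,y)-z^2$ otherwise. For $P_8$, $X_9$, $J_{10}$ respectively, give $(x,y,z)$ the weights $(1,1,1)$, $(1,1,2)$, $(2,1,3)$, and put
$$d=3,\,2,\,1,\qquad r=9-d.$$
The polynomial $g_0$ is weighted homogeneous, and its weight $D$ is the sum of the three weights. The terms $m_i$ form a basis of the part of weight $<D$ of the Jacobian algebra of $g_0$.

Let $\Lambda=\C^{r+1}$ be the space of complex parameters $\lambda$, and let $\Lambda^\circ$ be the subset where the complex surface $g_\lambda=0$ is smooth. A number $u\in\C^*$ acts on $\Lambda$ by multiplying the coefficients of the terms of weight $D-k$ by $u^k$. We denote this action by $u\cdot\lambda$.

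The equation $g_0=0$ defines an elliptic curve $E$ in the weighted projective plane. The bundle $L=\OO_E(1)$ has degree $d$, and
$$\C[x,y,z]/(g_0)=\bigoplus\nolimits_{k\ge0}H^0(E,L^k).$$
Choose an origin on $E$ with $L\cong\OO(d[0])$: a flex for $P_8$, a point with $z=0$ for $X_9$, and the point with $y=0$ for $J_{10}$. We take it real for all classes except $X_9^+$, where this is impossible. Write $E=\C/H$ with $H=\Z+\Z\tau$. There are three cases:
\begin{center}
\begin{tabular}{llll}
Case & Classes & Period & Conjugation on $E$\\
\hline
{\em rhombic} & $P_8^1,X_9^1,J_{10}^1$ & ${\rm Re}\,\tau=1/2$ & $s\mapsto\bar s$\\
{\em rectangular} & $P_8^2,X_9^2,J_{10}^3$ & ${\rm Re}\,\tau=0$ & $s\mapsto\bar s$\\
{\em twisted} & $X_9^+$ & ${\rm Re}\,\tau=0$ & $s\mapsto\bar s+\tau/2$
\end{tabular}
\end{center}
The first two lines are the usual forms of a real elliptic curve with one or two real components. For $X_9^+$ there are two real components, so a real origin would give the second line. Moving the origin changes the conjugation to $s\mapsto\bar s+\epsilon$ with $\epsilon$ purely imaginary. The point $\epsilon$ is conjugate to our origin, so it is another point with $z=0$ and has order two. This gives the third line.

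\subsection{The lattice and the group}
Let $I$ be the lattice with orthogonal basis $h,e_1,\dots,e_r$, where $h\cdot h=1$ and $e_i\cdot e_i=-1$. Put $K=-3h+\sum e_i$. The lattice $Q=K^\perp$ with the form $(v,v')=-v\cdot v'$ is the root lattice $E_r$. Its simple roots are $e_i-e_{i+1}$ and $h-e_1-e_2-e_3$. Let $W$ be its Weyl group and $Q^*$ the dual lattice. For $r=7$ put $\varpi=e_7+K/2$. Then $Q^*=Q\cup(\varpi+Q)$, $(\varpi,\varpi)=3/2$, and $\varpi$ is orthogonal to the sublattice $E_6$.

Put $V=Q\otimes\C$, $\Omega=Q+\tau Q$ and $\Gamma=W\ltimes\Omega$. A {\em mirror} is a hyperplane $\{\zeta\in V:(\alpha,\zeta)=\omega\}$, where $\alpha$ is a root and $\omega\in H$. The reflections in the mirrors belong to $\Gamma$. They are all conjugate, because $W$ is transitive on the roots and $(\alpha,Q)=\Z$. Let $V^\circ$ be the complement of the mirrors.

Define $\kappa(\zeta)=\bar\zeta+\varpi\tau$ in the twisted case, and $\kappa(\zeta)=\bar\zeta$ otherwise. Then $\Gamma\cup\Gamma\kappa$ is a group of transformations of $V$.

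\begin{proposition}
\label{cover}
There exist a holomorphic map $\Pi:V\times\C^*\to\Lambda$ with $\Pi(\zeta,u)=u\cdot\Pi(\zeta,1)$, and a lift of the action of $\Gamma\cup\Gamma\kappa$ to $V\times\C^*$, with the following properties.

{\rm(a)} $\Pi$ restricts to a Galois covering $V^\circ\times\C^*\to\Lambda^\circ$ with group $\Gamma$, and $\kappa$ covers the complex conjugation of $\Lambda$.

{\rm(b)} Each reflection fixes all the points lying over its mirror.

{\rm(c)} A translation $m+n\tau$ with $m,n\in3Q$ multiplies $u$ by
$$\ee\big((n,\zeta)+\tau(n,n)/2\big).$$

{\rm(d)} An element $\sigma:\zeta\mapsto w\bar\zeta+a+b\tau$ of $\Gamma\kappa$, where $w\in W$ and $a,b\in Q^*$, sends $u$ to $C_\sigma\,\ee\big((b,w\bar\zeta)\big)\,\bar u$ for some constant $C_\sigma$.
\end{proposition}

\begin{definition} \rm
A {\em triple} $(S,E,\nu)$ consists of a smooth rational projective surface $S$, an embedding of $E$ in $S$ as an anticanonical curve, and an isomorphism $\nu:\OO_S(E)|_E\to L$.
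\end{definition}

For $\lambda\in\Lambda^\circ$, homogenize $g_\lambda$ by a variable $t$ of weight 1. We get a smooth projective surface $S_\lambda$ with $E=\{t=0\}$. By adjunction its anticanonical bundle is $\OO(1)$. So $S_\lambda$ is a del Pezzo surface of degree $d$, and it carries a tautological triple.

\begin{lemma}
\label{triples}
Every triple determines a non-zero point of $\Lambda$, which varies holomorphically in families. Replacing $\nu$ by $\nu/u$ replaces this point $\lambda$ by $u\cdot\lambda$. If $S$ is a del Pezzo surface, then $\lambda\in\Lambda^\circ$ and the triple is uniquely isomorphic to that of $S_\lambda$.
\end{lemma}

\noindent{\it Proof.}
Let $R=\bigoplus_{k\ge0}H^0(S,\OO(kE))$, and let $t\in R_1$ be the canonical section. Consider the exact sequences
$$0\to\OO((k-1)E)\to\OO(kE)\to L^k\to0 .$$
Since $H^1(\OO_S)=0$ and $H^1(L^k)=0$ for $k\ge1$, they give $H^1(\OO(kE))=0$ for $k\ge0$, and $R/tR=\C[x,y,z]/(g_0)$. Lifting $x,y,z$ to $R$, we obtain $R=\C[x,y,z,t]/(G)$ with $G\equiv g_0\bmod t$.

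Adding $t^kv_1,t^kv_2,t^kv_3$ to the lifts, where the $v_i$ are polynomials in $x,y,z$, changes the coefficient of $t^k$ in $G$ by $-\sum v_i\partial_ig_0$ and preserves the earlier coefficients. In weight $D-k$ these sums form a complement to the span of the terms $m_i$. The sum also determines the $v_i$, because the relations among the $\partial_ig_0$ are generated by the Koszul relations, which have weight $>D$. By induction on $k$, there is exactly one choice of lifts for which $G|_{t=1}$ has the form $g_\lambda$. This defines $\lambda$.

The spaces $R_k$ have constant dimension in families, so $\lambda$ varies holomorphically. Passing to $\nu/u$ multiplies each lift by the power of $u$ equal to its weight, which gives $u\cdot\lambda$. If $\lambda$ were zero, the lifts would define a non-constant rational map from the rational surface $S$ to $E$, which is impossible. Finally, if $E$ is ample then $S={\rm Proj}\,R=S_\lambda$. An automorphism of the triple fixes $t$ and the distinguished lifts, so it is trivial. \hfill$\Box$
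\medskip

We recall the standard facts on del Pezzo surfaces of degree $d\le3$, see \cite[Ch.~8]{Do}. Such a surface has {\em markings}, that is, ordered sets of $r$ disjoint $(-1)$-curves. Contracting these curves gives the plane. A marking identifies the Picard group with $I$, and $W$ acts simply transitively on the markings.
\medskip

\noindent{\it Proof of Proposition~\ref{cover}.}
{\it The map.} Let $\iota$ be the plane embedding of $E$ given by the divisor $3[0]$. Fix an isomorphism of its normal bundle with $\OO(9[0])$. Write a point of $V$ as $\zeta=3ch-\sum p_ie_i$, so that $9c=\sum p_i$. Embed $E$ in the plane by $s\mapsto\iota(s-c)$, and blow up successively the points $p_1,\dots,p_r$ of $E$, each time on its strict transform. We obtain a holomorphic family of surfaces $S_\zeta\supset E$. The normal bundle of $E$ in $S_\zeta$ is $\OO(9[c]-\sum[p_i])$, and a class $e\in I$ cuts on $E$ a divisor class with sum $\zeta\cdot e\bmod H$.

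Let $\vartheta$ be the odd Jacobi theta function. Its zeros are simple and form the lattice $H$, and for integers $k,l$
\begin{equation}
\label{theta}
\vartheta(s-k-l\tau)=(-1)^{k+l}\,\ee(ls-l^2\tau/2)\,\vartheta(s).
\end{equation}
Multiplication by the elliptic function
$$\psi_\zeta(s)=\frac{\vartheta(s-c)^9}{\vartheta(s)^d\prod_i\vartheta(s-p_i)}$$
identifies the normal bundle with $\OO(d[0])\cong L$. Define $\Pi(\zeta,u)$ as the point of $\Lambda$ determined by the triple $(S_\zeta,E,\psi_\zeta/u)$.

{\it The covering.} The surface $S_\zeta$ is del Pezzo if and only if $\zeta\in V^\circ$. Indeed, if $E$ is not ample, then some irreducible curve misses $E$. By adjunction its class is a root $\alpha$, and $\zeta\cdot\alpha\in H$. Conversely, on a del Pezzo surface every root equals $e_1-e_2$ for a suitable marking, and the disjoint curves $e_1$ and $e_2$ meet $E$ at different points.

For $\lambda\in\Lambda^\circ$ and a marking of $S_\lambda$, taking the sum of a divisor on $E$ defines a homomorphism $I/\Z K\to E$. Since $I/\Z K$ is dual to $Q$, it has the form $e\mapsto\zeta\cdot e$, with $\zeta\in V$ unique modulo $\Omega$. The data $(\lambda,\mbox{marking},\zeta)$ therefore form a Galois covering of $\Lambda^\circ$ with group $\Gamma$. Contracting the marked curves shows that $S_\lambda$, with its marking and the curve $E$, is isomorphic to $S_\zeta$. This isomorphism is unique, because a projective transformation fixing a cubic pointwise is trivial. It takes $\nu$ to $\psi_\zeta/u$ for some $u$. By Lemma~\ref{triples}, the covering is thus identified with $V^\circ\times\C^*$.

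Complex conjugation takes $S_\lambda$ to $S_{\bar\lambda}$ and markings to markings. It conjugates the sum of a divisor on $E$, and in the twisted case it also adds $\tau/2$ times the degree. Since $\varpi\cdot e\equiv K\cdot e/2\bmod\Z$, it lifts to the covering as $\zeta\mapsto\kappa(\zeta)$. This gives the action over $V^\circ$, and (a).

{\it Extension over the mirrors.} Rescaling $\nu$ does not affect the surface, the marking or $\zeta$. Hence $\gamma\in\Gamma$ acts as $(\zeta,u)\mapsto(\gamma\zeta,j(\zeta)u)$, where $j$ is holomorphic on $V^\circ$ and
$$j(\zeta)\cdot\Pi(\gamma\zeta,1)=\Pi(\zeta,1).$$
Both vectors here are continuous and non-zero on all of $V$, and $\C^*$ acts with positive weights. So $j$ and $1/j$ are locally bounded on $V$ and extend holomorphically. The same argument applies to $\kappa$, which sends $u$ to a number of the form $\overline{j(\zeta)u}$.

{\it The multipliers.} The reflection in the root $e_1-e_2$ exchanges $p_1$ and $p_2$. It does not change the triple, so for it $j=1$. All reflections are conjugate to this one, which proves (b).

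A translation by $m+n\tau\in3\Omega$ does not move the points $c,p_i$ of $E$. By (\ref{theta}) it multiplies $\psi_\zeta$ by $\ee\big((n,\zeta)+\tau(n,n)/2\big)$. It must preserve $\psi_\zeta/u$, which proves (c).

The group of transformations (c) is normalized by each of the maps
$$(\zeta,u)\mapsto(\bar\zeta,\bar u),\quad (\zeta,u)\mapsto(w\zeta,u),\quad (\zeta,u)\mapsto\big(\zeta+a+b\tau,\ \ee((b,\zeta))u\big).$$
This follows by substitution, since $\tau+\bar\tau$, $(n,n)/2$, $(a,n)$ and $(b,m)$ are integers. The composition $\sigma'$ of these maps is given by the formula in (d) with $C_\sigma=1$. The map $\sigma'^{-1}\sigma$ multiplies $u$ by an entire function of $\zeta$ and commutes with $3\Omega$. This function is therefore periodic, and so constant. \hfill$\Box$

\section{Real components and involutions}
\label{real}

\subsection{The correspondence}
Let $\sigma\in\Gamma\kappa$ be an involution. Its fixed points in $V$ form a real affine subspace $F_\sigma$ of dimension $r$. Over each point of $F_\sigma$, the fixed values of $u$ form a real line without its origin. So the fixed set of $\sigma$ in $V\times\C^*$ has two components, which we call the {\em sheets}.

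\begin{definition} \rm
The involution $\sigma$ is {\em split} if its centralizer in $\Gamma$ preserves each of the two sheets.
\end{definition}

\begin{proposition}
\label{corr}
The components of the complement of the real discriminant correspond to the $\Gamma$-conjugacy classes of involutions in $\Gamma\kappa$. A split class gives two components, exchanged by $\lambda\mapsto(-1)\cdot\lambda$, and any other class gives one.
\end{proposition}

\noindent{\it Proof.}
First let $A$ be fixed. A real non-discriminant $\lambda\notin\Lambda^\circ$ has two conjugate singular points on its zero level. The locus in $\Lambda$ with two singular points has codimension at least two. Indeed, a tangent vector at a generic point of this locus, viewed as a polynomial, vanishes at both singular points. These two conditions are independent, because the $m_i$ span all affine functions of the variables of $f_\lambda$. So it suffices to consider the real points of $\Lambda^\circ$.

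The group $\Gamma$ acts freely on $V^\circ\times\C^*$. Hence a point of this space lies over a real $\lambda$ exactly when it is fixed by some $\sigma\in\Gamma\kappa$. This $\sigma$ is unique, is an involution, and depends on the point in a locally constant way. The components belonging to the class of $\sigma$ are thus the orbits of its centralizer on the components of the two sheets with the mirrors removed.

A mirror meeting $F_\sigma$ in codimension at least two separates nothing. A mirror meeting $F_\sigma$ in a real hyperplane is the complex span of this hyperplane, so it is $\sigma$-invariant. The reflection in such a mirror commutes with $\sigma$ and acts on $F_\sigma$ as a Euclidean reflection. By Proposition~\ref{cover}(b), it preserves each sheet. Any two adjacent chambers of $F_\sigma$ are exchanged by one of these reflections, so all chambers of one sheet are equivalent. Hence there are two orbits if $\sigma$ is split, and one otherwise.

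Now let $A$ run over an interval. We can make all the choices in \S~\ref{unif} continuous in $A$, so that the maps $\Pi$ form a covering of the total parameter space. In the real coordinates $\zeta=\xi+\eta\tau$, neither the mirrors nor the action on $V$ depend on $A$. Each chamber is simply multiplied by the interval, and the argument is unchanged. \hfill$\Box$

\subsection{The sign rule}
For an involution $w\in W$, put $Q_\pm=\{v\in Q:wv=\pm v\}$.

\begin{proposition}
\label{split}
{\rm1.} In the rhombic case, the classes of involutions in $\Gamma\kappa$ are represented by the maps $\zeta\mapsto w\bar\zeta$, one for each class of involutions $w\in W$. Such a map is split if and only if $(v,wv)$ is even for all $v\in Q$.

{\rm2.} In the other cases, the involutions in $\Gamma\kappa$ are the maps
$$\zeta\mapsto w\bar\zeta+a+b\tau,\qquad w^2=1,\quad wa=-a,\quad wb=b,$$
where $a\in Q$, and $b\in Q$ $($rectangular case$)$ or $b\in\varpi+Q$ $($twisted case$)$. For given $w$, their classes correspond to the orbits of the centralizer of $w$ in $W$ on the pairs
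\begin{equation}
\label{pairs}
\big(a\bmod(1-w)Q,\ \ b\bmod(1+w)Q\big).
\end{equation}
Such an involution is split if and only if the pair is {\em even}, that is, $(a,Q_-)\subset2\Z$ and $(b,Q_+)\subset2\Z$. In the twisted case no pair is even.
\end{proposition}

\noindent{\it Proof.}
Suppose that $F_\sigma$ contains a point $\zeta_0\in Q^*+\tau Q^*$. We claim that $\sigma$ is then split as soon as the translations commuting with it preserve the sheets. Indeed, every root has a mirror through $\zeta_0$. So any $\gamma\in\Gamma$ equals $\mu\gamma_0$, where $\mu$ is a translation and $\gamma_0$ is a product of reflections in these mirrors. If $\gamma$ commutes with $\sigma$, then $\mu\zeta_0=\gamma\zeta_0\in F_\sigma$, so $\mu$ also commutes with $\sigma$. By Proposition~\ref{cover}(b), $\gamma$ and $\mu$ agree over $\zeta_0$, which proves the claim.

A translation $\mu$ commuting with $\sigma$ acts on the set of two sheets in the same way as $3\mu$. We may therefore compute this action by Proposition~\ref{cover}(c).

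1. Here $\tau$ and $\bar\tau=1-\tau$ form a basis of $H$. The map $\zeta\mapsto w\bar\zeta+v\tau+v'\bar\tau$ is an involution exactly when $w^2=1$ and $v'=-wv$. It then fixes the point $v\tau\in\Omega$, so it is conjugate to $\zeta\mapsto w\bar\zeta$. For the latter map we take $\zeta_0=0$. By Proposition~\ref{cover}(d), $\arg u$ is constant on each sheet. The commuting translations are
$$v\tau+wv\,\bar\tau=wv+n\tau,\qquad n=v-wv,\quad v\in Q.$$
For $v\in3Q$, such a translation changes $\arg u$ at $\zeta=0$ by $\pi(n,n)/2$. It remains to note that $(n,n)/2=(v,v)-(v,wv)$.

2. The conditions on $w,a,b$ express $\sigma^2=1$. Conjugation by $m+n\tau$ adds $(1-w)m$ to $a$ and $(1+w)n$ to $b$. This gives the description of the classes, and shows that the commuting translations are those with $m\in Q_+$, $n\in Q_-$.

On $F_\sigma$ we have $w\bar\zeta=\zeta-a-b\tau$. So by Proposition~\ref{cover}(d) the quantity $\arg u-\pi\,{\rm Re}(b,\zeta)$ is constant on each sheet. A commuting translation from $3\Omega$ changes it by
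$$2\pi\,{\rm Re}(n,\zeta)-\pi(b,m)=\pi\big((a,n)-(b,m)\big).$$
Hence the translations preserve the sheets exactly when the pair is even. In the twisted case this never happens, since $2b\in Q_+$ and $(b,2b)$ is odd.

Finally, let the pair be even. The sublattices $Q_\pm$ are primitive, so the integral linear forms $a/2$ on $Q_-$ and $b/2$ on $Q_+$ extend to $Q$. Thus there are $\xi,\eta\in Q^*$ with $\xi-w\xi=a$ and $\eta+w\eta=b$. We can take $\zeta_0=\xi+\eta\tau$. \hfill$\Box$

\begin{remark} \rm
If $\lambda$ corresponds to an involution with linear part $w$, then complex conjugation permutes the divisor classes of $S_\lambda$ by $w$. It acts on $H^2(S_\lambda)$ with the opposite sign. The Lefschetz formula gives
\begin{equation}
\label{lef}
\chi(S_\lambda(\R))=1-{\rm tr}\,(w|_Q).
\end{equation}
\end{remark}

\section{Enumeration of the involutions}
\label{count}

\subsection{The root lattices}
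Put $\alpha_i=e_{2i-1}-e_{2i}$, and let $w_k$ be the product of the reflections in $\alpha_1,\dots,\alpha_k$, with $w_0=1$. The simple roots $e_2-e_3$, $e_3-e_4$, $e_4-e_5$, $h-e_1-e_2-e_3$ span a lattice $D_4$. Let $w_*\in W$ be equal to $-1$ on it and to $1$ on its orthogonal complement. We use three classical facts.

(F1) The conjugacy classes of involutions in $W$ are represented, without repetition, by the following elements \cite{Ca}, \cite{Ri}:
$$\begin{array}{ll}
r=6: & w_0,\ w_1,\ w_2,\ w_3,\ w_*;\\
r=7: & \pm w_0,\ \pm w_1,\ \pm w_2,\ \pm w_3,\ \pm w_*;\\
r=8: & \pm w_0,\ \pm w_1,\ \pm w_2,\ \pm w_3,\ w_4,\ w_*.
\end{array}$$
For $r=8$, the element $-w_*$ is conjugate to $w_*$.

(F2) The group $W$ maps onto the orthogonal group of the quadratic form $q(v)=(v,v)/2$ on $Q/2Q$ \cite[Ch.~VI, \S~4, Exercises 1--3]{Bo}. The radical of the bilinear form on $Q/2Q$ is zero for $r=6,8$, and is $\{0,2\varpi\}$ for $r=7$.

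(F3) Witt's theorem: an isometry between two subspaces of a quadratic space, each meeting the radical of the bilinear form trivially, extends to the whole space \cite[Theorem 8.3]{EKM}.

\begin{lemma}
\label{lat}
{\rm1.} Let $w=w_k$, and let $N\subset Q/2Q$ be spanned by $\alpha_1,\dots,\alpha_k$. Then $(1-w)Q=Q_-$, and reduction modulo $2$ identifies $Q_+/(1+w)Q$ with $N^\perp/N$.

{\rm2.} Let $w=w_*$. Then $Q_-/(1-w)Q$ has three non-zero elements. They are represented by roots and are permuted transitively by $W(D_4)$. The group $Q_+/(1+w)Q$ has order $2^{r-6}$.
\end{lemma}

\noindent{\it Proof.}
1. The $\alpha_i$ are simple roots of $E_6$ or of $E_8$, and both lattices have odd determinant. So the linear forms $(\alpha_i,\cdot)$ are independent modulo 2. It follows that $(1-w)v=\sum(v,\alpha_i)\alpha_i$ runs over all of $\bigoplus\Z\alpha_i$, and that this lattice is $Q_-$.

If all $(v,\alpha_i)$ are even, then $v-\frac12\sum(v,\alpha_i)\alpha_i\in Q_+$. So $Q_+$ maps onto $N^\perp/N$. The kernel contains $(1+w)Q$. Conversely, if $b\in Q_+$ equals $2v+\sum c_i\alpha_i$, then $b=\frac12(1+w)b=(1+w)v$.

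2. Here $Q_-=D_4$. The simple roots $e_1-e_2$ and $e_5-e_6$ are attached to two different ends of its diagram, so the orthogonal projection of $Q$ is all of $D_4^*$. Hence $(1-w)Q=2D_4^*$, which has index 4 in $D_4$ and contains no roots. Three roots $\alpha,\beta,\alpha+\beta$ represent the non-zero classes, and $W(D_4)$ is transitive on roots. Finally,
$$(1+w)Q/2Q_+\cong Q/(Q_+\oplus Q_-)\cong D_4^*/D_4$$
has order 4, while $Q_+/2Q_+$ has order $2^{r-4}$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{main}}
We show that the number of components belonging to each $w$ is given by Table~\ref{t2}. In the rhombic and rectangular cases $-w$ contributes as much as $w$, by Proposition~\ref{split}. In the twisted case we will see that the negatives of the listed elements contribute nothing. The totals then follow from (F1).

\begin{table}[h]
\caption{Numbers of components with given $w$}
\label{t2}
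{\small
\begin{tabular}{|l|cccccc|l|}
\hline
Class & $w_0$ & $w_1$ & $w_2$ & $w_3$ & $w_4$ & $w_*$ & Total\\
\hline
$P_8^1$ & 2 & 1 & 1 & 1 & & 2 & 7\\
$X_9^1$ & 2 & 1 & 1 & 1 & & 2 & $2\cdot7=14$\\
$J_{10}^1$ & 2 & 1 & 1 & 1 & 1 & 2 & $2\cdot5+1+2=13$\\
\hline
$P_8^2$ & 2+2 & 2+1 & 2+1 & 2+0 & & 2+1 & 15\\
$X_9^2$ & 4+2 & 4+1 & 4+1 & 4+0 & & 4+2 & $2\cdot26=52$\\
$J_{10}^3$ & 2+2 & 2+1 & 2+1 & 2+1 & 2+0 & 2+3 & $2\cdot13+2+5=33$\\
\hline
$X_9^+$ & 2 & 1 & 1 & 1 & & 2 & 7\\
\hline
\end{tabular}}
\end{table}

\noindent{\bf The rhombic case.}
We have $(v,w_kv)=(v,v)-\sum_{i\le k}(v,\alpha_i)^2$, which is even for all $v$ only if $k=0$. Also $(v,w_*v)=(v,v)-2(v_-,v_-)$, where $v_-\in D_4^*$ is the projection of $v$. This number is even, since $(v_-,v_-)$ is an integer. So the split classes in the table are those of $w_0$ and $w_*$.
\medskip

\noindent{\bf The rectangular case.}
Call a pair (\ref{pairs}) {\em odd} if it is not even. Each entry of the table is written as twice the number of even orbits plus the number of odd orbits.

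Let $w=w_k$. By Lemma~\ref{lat}, the pairs are the elements $b\in N^\perp/N$. The even ones are those coming from the radical of $Q/2Q$. There are $1,2,1$ of them for $r=6,7,8$, and each is an orbit by itself. Since $\dim N^\perp/N=r-2k$, odd elements exist exactly when $k<3$ for $r=6,7$, and when $k<4$ for $r=8$.

Let $b,b'\in N^\perp$ represent odd elements, with $q(b)=q(b')$. By (F2) and (F3), some element of $W$ takes $b$ to $b'$ and fixes every $\alpha_i$ modulo 2. Two roots congruent modulo $2Q$ are equal up to sign, so this element commutes with $w$. If $k\ge1$, we can always arrange that $q(b)=q(b')$ by adding $\alpha_1$ to $b$, so there is at most one odd orbit. If $k=0$, there are two, represented by $\alpha_1$ and $\alpha_1+\alpha_2$ and distinguished by $q$.

Let $w=w_*$. The group $W(D_4)$ commutes with $w$ and fixes $Q_+$. By Lemma~\ref{lat}, it permutes transitively the non-zero classes of $a$, and these classes make the pair odd.
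\begin{itemize}
\item[--] For $r=6$ the class of $b$ is zero. There are one even and one odd orbit.
\item[--] For $r=7$ there are two classes of $b$. Both satisfy $(b,Q_+)\subset2\Z$, because $(b,b)$ and $(b,(1+w)v)=2(b,v)$ are even. There are two even and two odd orbits.
\item[--] For $r=8$ the element $-w$ is conjugate to $w$, so $b$ behaves like $a$, under a second copy of $W(D_4)$. There are one even and three odd orbits.
\end{itemize}

\noindent{\bf The twisted case.}
Here $r=7$, and each orbit gives one component. The scalar product of two vectors of $\varpi+Q$ lies in $\frac12+\Z$, so they are never orthogonal. The elements $w_0,\dots,w_3,w_*$ fix $\varpi$. Their negatives therefore fix no vector of $\varpi+Q$ and do not occur.

Let $w=w_k$. Then $a$ is trivial, and $b=\varpi+v$ with $v\in N^\perp/N$. We have $Q/2Q=E_6/2E_6\oplus\{0,2\varpi\}$, and the element $-1\in W$ adds $2\varpi$ to $v$. So we may take $v$ in $E_6/2E_6$. The group $W(E_6)$ fixes $\varpi$. By the computation for $r=6$, the non-zero classes $v$ form two orbits under it if $k=0$, one if $k=1,2$, and none if $k=3$.

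For $k\le2$, the reflection in $\beta=e_6-e_7$ commutes with $w$ and takes $\varpi$ to $\varpi+\beta$. The class of $\beta$ is not in the radical of $N^\perp/N$, since $(\beta,\alpha_3)$ is odd. So $v=0$ is equivalent to one of the non-zero classes just considered. This leaves one orbit for $k=1,2,3$ and at most two for $k=0$. For $k=0$ the invariant $(b,b)\bmod4$ distinguishes $\varpi$ from $\varpi+\alpha_1$.

Let $w=w_*$. There are two classes of $b$. We have $2b\notin(1+w)Q$, because $(2b,b)$ is odd. So the element $-1$ exchanges these two classes, while it fixes the class of $a$. There are thus two orbits, according to whether $a$ is trivial or not. \hfill$\Box$

\section{Results for the $X_9$ classes}
\label{secX}

\subsection{Shapes}
For $X_9$ and $J_{10}$, a non-singular curve $f=0$ consists of ovals and unbounded {\em arcs}. The ends of the arcs are labelled by the real branches of the curve $f_0=0$. The {\em shape} of $f$ is the isotopy class of its zero set with these labels; it is constant on each component. The arcs divide the plane into {\em regions}, and the {\em valence} of a region is the number of arcs bounding it. In view of Theorem~\ref{main}, to verify a list of components it suffices to realize its items and to show that they are distinct.

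Any real polynomial of weight $D$ whose principal part has an isolated singularity can be brought to the form of Table~\ref{t1} by a change of coordinates respecting the weight filtration. The real nodes of its zero set can be smoothed independently (Brusotti's principle). Indeed, the polynomials of weight $\le D$ span its Jacobian algebra, as they do for the principal part, so they take arbitrary values at the nodes.

\begin{theorem}
\label{thX}
{\rm1.} The components for $X_9^\pm$ are represented by: the empty curve; one, two or three non-nested ovals; two nested ovals; four ovals in convex position; four ovals in non-convex position.

{\rm2.} For $X_9^1$, the four ends are joined by two arcs in either of two ways. There are either $0,1,2$ or $3$ ovals in the middle region, or a single oval in one of the two outer regions. Of these $12$ shapes, the two with three ovals correspond to two components each, and every other one to a single component.

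{\rm3.} For $X_9^2$, the eight ends are joined by four arcs in one of the following ways:
\begin{itemize}
\item[--] as a {\em star} $(2$ ways$)$, with a region of valence $4$ containing $0,1$ or $2$ ovals;
\item[--] as a {\em fork} $(8$ ways$)$, with $0,1,2$ or $3$ ovals in the region of valence $3$, or a single oval in the region of valence $2$;
\item[--] by parallel arcs $(4$ ways$)$, with no ovals.
\end{itemize}
Of these $50$ shapes, the two stars with two ovals correspond to two components each, and every other one to a single component.
\end{theorem}

\noindent{\it Proof.}
The polynomial $(x^2+4y^2-4)(4x^2+y^2-4)$ is negative in four crescents, which touch cyclically at four nodes. Smooth the nodes so that the crescents merge at $j$ of them. We obtain a curve $C_j$ with $4-j$ non-nested ovals if $j\le3$, and with two nested ovals if $j=4$. For $j\le2$ we keep the upper and the right crescents in different ovals.

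1. These curves and the empty one give the first six items. For the last one, slightly perturb the principal part of the polynomial
$$\rho^4+10\rho^3\cos3\varphi+15\rho^2-5$$
from \cite{V2}, written in polar coordinates. It is positive for $\rho=1$, and for $\rho\ge1$, $\cos3\varphi\ge0$. It is negative at the origin and at the three points with $\rho=2$, $\cos3\varphi=-1$. So it has four ovals in non-convex position. No line meets three ovals of a quartic, so convexity is preserved within a component.

2. Sending the line $x=3/2$ to infinity, we get from the curves $C_j$ all the listed shapes up to a cyclic shift of the ends. A shift by one step is realized by the transformation $f(x,y)\mapsto-f(y,-x)$ of the family.

Consider the shape with three ovals in which $f>0$ inside the ovals. The real affine surface $z^2=f$ consists of two planes and three spheres, so $\chi(S_\lambda(\R))=8$. By (\ref{lef}) we have $w=-1$, and the involution is split. So $f(x,y)$ and $f(-x,-y)$, which have the same shape, lie in different components. The shift gives the same conclusion for the other shape with three ovals.

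3. Sending the line $x=0.95$ to infinity, we get a fork with $3-j$ ovals in the region of valence 3 if $j\le3$, and parallel arcs if $j=4$. The line $x+y=2$ gives a star with $2-j$ ovals if $j\le2$, and a fork with an oval in the region of valence 2 if $j=4$. Cyclic shifts of the ends are realized by rotating the plane by $\pi/4$ and changing the sign of $f$.

In a star with two ovals, a line through interior points of both ovals has no further intersections with the curve, even at infinity. It therefore leaves the central region through one of its two pairs of opposite outlets. This pair is an invariant of the component, and the rotation by $\pi/2$ changes it. \hfill$\Box$

\section{Components for the $J_{10}$ singularities}
\label{secJ}

We draw the $x$ axis upwards and the $y$ axis to the right. An arc is {\em long} if it goes from left to right, and {\em short} otherwise.

\begin{theorem}
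\label{thJ}
{\rm1.} For $J_{10}^1$ there is one arc, with no ovals, or $1$ to $4$ ovals on one side of it, or one oval on each side. Of these $10$ shapes, the two with four ovals and the one with ovals on both sides correspond to two components each, and every other one to a single component.

{\rm2.} For $J_{10}^3$ there are either three long arcs and no ovals, or one long and two short arcs. In the latter case all ovals lie in the regions adjacent to the long arc, and there are the following possibilities:
\begin{itemize}
\item[--] the short arcs lie on the same side of the long one $(2$ ways$)$, with $0$ to $3$ ovals on this side, or a single oval on the other side;
\item[--] the short arcs lie on different sides of the long one $(2$ ways$)$, with no ovals, or $1$ to $4$ ovals on one side, or one oval on each side.
\end{itemize}
Of these $31$ shapes, the two with three ovals and both short arcs on the same side correspond to two components each, and every other one to a single component.
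\end{theorem}

\noindent{\it Proof.}
Both families are preserved by the symmetries $f\mapsto f(x,-y)$ and $f\mapsto-f(-x,y)$, so we work up to these. We start with statement~2. Consider the following variant of a polynomial from \cite{V2}:
$$\phi_1=x\,\big(x+(y+1)(y+3)\big)\big(x+2(y-1)(y-3)\big).$$
Its zero set has three branches over the $y$ axis. Mark a node by U or L if the two upper or the two lower branches cross there. From left to right the nodes form the word UULUUL.

One of the two smoothings of a node {\em opens} it, that is, creates an interval of values of $y$ with only one real root $x$. We may open the nodes of any subword. Its first and last letters then tell which left ends and which right ends are joined by short arcs. Two consecutive letters UU give an oval above the long arc, and LL an oval below it. The empty word and the words
\begin{center}
U, \ UU, \ UUU, \ UUUU, \ LUUL, \\ UL, \ UUL, \ UUUL, \ UUUUL, \ UULL
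\end{center}
give all the listed shapes except the one with four ovals. For that shape take
$$\phi_2=x\,\big(x^2+M(y-5)(y-6)x+(y-1)(y-2)(y-3)(y-4)\big)$$
with large $M$. Its zero set has four nodes of type U, an oval above the line $x=0$ over the interval $5<y<6$, and a short arc below this line over $y>6$. Opening all four nodes adds three ovals above the long arc and a short arc joining the two upper left ends.

A vertical line meets at most one oval. Given three ovals, we can therefore draw a parabola $x=\gamma y^2+\cdots$ through interior points of all three. It meets the curve at least six times, so $f_0(\gamma,1)\ne0$. Hence the number of roots of $f_0(\cdot\,,1)$ that are less than $\gamma$ is an invariant of the component. For the smoothing UUUU of $\phi_1$, the points can be chosen above, below and above the line $x=0$. Then $\gamma>0$, and the invariant equals 3. Opening the four U nodes of the polynomial $x(x+y^2-1)(x-y^2+4)$, also adapted from \cite{V2}, gives the same shape. This time the points lie below, above and below that line. Then $\gamma<0$, and the invariant is at most 1. This proves statement~2.

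For statement 1, take a smoothing $f$ of $\phi_1$ and a value $y_0$ in one of the opened intervals. The polynomial $y^6f(x/y^2,y_0+1/y)$ has a principal part of class $J_{10}^1$. Its ovals are read off the same word, now taken cyclically. The words UL, U, UU, UUU, UUUU and UULL give all the listed shapes.

If there is an oval on each side, then no vertical line meets both, so their left-to-right order is an invariant. The symmetry $y\mapsto-y$ reverses it. If there are four ovals below the arc, the real affine surface $z^2=f$ consists of a plane and four spheres. Then $\chi(S_\lambda(\R))=9$, so $w=-1$ by (\ref{lef}), and the involution is split. Hence $f(x,y)$ and $f(x,-y)$ lie in different components. \hfill$\Box$

\section{The case of $P_8$ singularities}

\begin{theorem}
\label{thP}
The numbers of components for which the real projective cubic surface has Euler characteristic $\chi=-5,-3,-1,1,3$ are respectively $2,1,1,1,2$ for $P_8^1$, and $4,3,3,2,3$ for $P_8^2$. The involution $f\mapsto-f(-x,-y,-z)$ exchanges one pair of components for each of $\chi=-5,3$ in the class $P_8^1$, and one pair for each of the five values of $\chi$ in the class $P_8^2$. It preserves all the other components.
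\end{theorem}

\noindent{\it Proof.}
By (\ref{lef}), the five values of $\chi$ belong to $w_0,w_1,w_2,w_3,w_*$. The involution in question is $\lambda\mapsto(-1)\cdot\lambda$. Both statements now follow from Proposition~\ref{corr} and the computation of Table~\ref{t2}. \hfill$\Box$
\medskip

The invariant Ind of \cite{V2} equals $(\chi-1)/2$. Modulo the involution we obtain $5$ and $10$ classes, in agreement with \cite{FK}.

\section{Virtual components}
\label{virt}

Some results of \cite{V2} are stated in terms of {\em virtual components}, the values of a combinatorial invariant of components introduced in \cite{V1}. These statements follow from the above lists and the known number of values of this invariant. Nothing in the previous sections depends on that number.

For the seven classes, in the order of Theorem~\ref{main}, the invariant takes exactly $7,10,18,10,23,7,15$ values. The virtual components are enumerated in \cite{V1}, and are realized there or, for $P_8$, by \cite[Theorem 10]{V3}. The invariant is unchanged by the central symmetry for $X_9^1$, by the rotation through $\pi/2$ for $X_9^2$, and by $y\mapsto-y$ for $J_{10}$. Consider the orbits of these symmetries on our lists, taking no symmetry for $X_9^\pm$ and $P_8$. Their numbers are again $7,10,18,10,23,7,15$. Therefore each virtual component corresponds to exactly one orbit. In particular, for $X_9^\pm$, $P_8^1$ and $P_8^2$ it corresponds to exactly one real component.

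\end{document}
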